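# The connection problem for quantum Painlevé equations and the $q$-Askey scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, up to phases, the connection problem for the time-dependent Schrödinger equations which quantize Painlevé III, IV, V and VI. The unitary operators relating the two ends of the time axis are given by the Al-Salam–Chihara, big $q$-Laguerre, continuous dual $q$-Hahn and Askey–Wilson polynomials, with $q$ determined by Planck's constant. For Painlevé VI we allow any number of particles, and prove that the nonstationary Inozemtsev equation carries the Jacobi polynomials of type $BC_N$ into the Koornwinder polynomials.

## 1. Introduction

### 1.1. Introduction

Lenells and Roussillon constructed a non-polynomial extension of the $q$-Askey scheme in [LR1]. In [LR2] they proved that the semiclassical limits of its two lowest elements are generating functions for Painlevé I and III$_3$, and they conjectured the same for the other elements. They also suggested that the scheme belongs to the quantization of Painlevé monodromy manifolds, where Mazzocco [Ma] had met the $q$-Askey polynomials on algebraic grounds.

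A Painlevé generating function describes the canonical transformation between two asymptotic regimes. The quantum counterpart of such a transformation is a unitary operator. It is therefore natural to ask whether the functions of the scheme are the connection kernels of the quantized Painlevé equations themselves.

Each Painlevé equation is the Newton equation of a particle in a time-dependent potential $V(x,t)$ [Ta, ZZ]. Its quantization is
$$i\partial_t\psi=h\,(-\partial_x^2+V)\psi,\qquad h>0,\tag{1.1}$$
where $h$ is Planck's constant if $h^2V$ is held fixed. For the potentials considered below, solutions settle into discrete levels $n=0,1,\dots$ as $t\to+\infty$. At the other end of the time axis they are labelled by a continuous or discrete variable $y$. We prove that, up to phases, the amplitude connecting $n$ and $y$ is $\sqrt{\text{weight}(y)}\,p_n(y)$, where the $p_n$ are the following orthonormal polynomials.

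| Equation | Element of [LR1] | Polynomials | $q$ |
|---|---|---|---|
| VI | $\mathcal R$ | Askey–Wilson (Koornwinder for $N$ particles) | $e^{-\pi h}$ |
| V | $\mathcal H$ | continuous dual $q$-Hahn | $e^{-2\pi h}$ |
| IV | $\mathcal L$ | big $q$-Laguerre | $e^{-2\pi h}$ |
| III | $\mathcal S$ | Al-Salam–Chihara | $e^{-\pi h}$ |

Each family is a polynomial limit of the element which [LR2] assigns to the same equation. The results hold for every $h>0$.

The proof embeds (1.1) in a flat system of unitary evolutions with auxiliary times $w$. Transport in $w$ produces bounded operators which are conserved in $t$. We evaluate these operators at both ends of the time axis and compare the results.

### 1.2. Relations to earlier works

The quantum Painlevé equations and their Lax pairs are studied in [ZZ, NY], and series solutions of the sixth equation are given in [AL]. At integer level, Kirillov [Ki] and Felder, Stevens and Varchenko [FSV] found Macdonald polynomials at roots of unity in the modular transformations of finite-dimensional spaces of conformal blocks. Equation (1.1) corresponds to imaginary level. Here the parameters are continuous, the solution space is infinite-dimensional, and $0<q<1$. For Painlevé III–VI, we know of no earlier determination of the transition probabilities of (1.1).

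Several ingredients are borrowed. Commuting time evolutions were used to solve Landau–Zener models in [SY], and $q$-binomial transition probabilities appear in a finite model in [SS]. The elliptic Dunkl operators come from [BFV, Cha]. That the monodromy of such operators gives Hecke algebras goes back to Cherednik [C1, C3]; see also [EM].

### 1.3. Outlook

We do not determine the phases of the amplitudes. They are the quantum analogues of the connection constants, and we expect them to involve double gamma functions. We also expect the non-polynomial functions of [LR1] with $b>0$ to govern the imaginary-time version of (1.1). Painlevé I, II and III$_2$ are not treated here.

### 1.4. Organization of the paper

Section 2 states the results and Section 3 contains two preliminary lemmas. Section 4 treats Painlevé VI, and Section 5 treats Painlevé III, IV and V.

### 1.5. Notation

We write $p=-i\partial_x$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\uparrow,\downarrow$ are the eigenvectors of $\sigma_3$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the large parameters. Conventions for the one-variable polynomials are those of [KLS, Ch. 14].

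## 2. Main results

### 2.1. Painlevé VI and the Koornwinder polynomials

For $t>0$ let $\tau=2it/\pi$. Let $\wp$ have periods $\pi,\pi\tau$, and let $(\omega_0,\dots,\omega_3)=\frac\pi2(0,1,\tau,1+\tau)$. On $\mathbb A=\{\pi>x_1>\dots>x_N>0\}$ consider $i\partial_t\psi=hH(t)\psi$, where
$$H(t)=-\Delta+\frac14\sum_{j=1}^N\sum_{k=0}^3\Big(\nu_k^2-\frac14\Big)\wp\Big(\frac{x_j}2+\omega_k\Big)+\frac{\kappa(\kappa-1)}2\sum_{i<j}\sum_\pm\wp\Big(\frac{x_i\pm x_j}2\Big)-c(t).$$
The constant $c(t)$ makes the potential vanish at a fixed point of $\mathbb A$. For $N=1$ this is the quantum Painlevé VI equation. We assume
$$\kappa>0,\qquad \nu_0,\nu_1>-\tfrac12,\qquad |\nu_2|<1+\nu_0,\qquad |\nu_3|<1+\nu_1 .$$
Put
$$\delta(x)=\prod_j\Big|\sin\frac{x_j}2\Big|^{\nu_0+\frac12}\Big|\cos\frac{x_j}2\Big|^{\nu_1+\frac12}\prod_{i<j}|\cos x_i-\cos x_j|^\kappa .$$
The operator $H(\infty)$ is diagonal in the orthonormal basis $\delta J_\lambda$ of $L^2(\mathbb A)$, where $J_\lambda$ is the $BC_N$ Jacobi polynomial of the partition $\lambda$. This fixes the self-adjoint realization. Denote the eigenvalues by $\varepsilon_\lambda$. The difference $H(t)-H(\infty)$ is bounded and exponentially small as $t\to\infty$. Hence there is an orthonormal basis of solutions $\psi_\lambda$ with $e^{ih\varepsilon_\lambda t}\psi_\lambda(t)\to\delta J_\lambda$ as $t\to\infty$.

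Let
$$q=e^{-\pi h},\qquad a,c=q^{(1+\nu_0\pm\nu_2)/2},\qquad b,d=-q^{(1+\nu_1\pm\nu_3)/2}.$$
With $z_j=e^{ix_j}$, let $\mathsf w$ be the probability density on $\mathbb A$ proportional to
$$\prod_j\bigg|\frac{(z_j^2;q)_\infty}{(az_j,bz_j,cz_j,dz_j;q)_\infty}\bigg|^2\prod_{i<j}\bigg|\frac{(z_iz_j,z_i/z_j;q)_\infty}{(q^\kappa z_iz_j,q^\kappa z_i/z_j;q)_\infty}\bigg|^2 .$$
Let $P_\lambda(z)$ be the Koornwinder polynomials [Ko], orthonormal with respect to $\mathsf w$. For $N=1$ they are the Askey–Wilson polynomials.

**Theorem 2.1 (Quantum Painlevé VI).** *There are a real function $\varphi$ on $\mathbb A$ and unimodular constants $c_\lambda$ such that, for every partition $\lambda$,*
$$\lim_{t\to0^+}\psi_\lambda(x,t)=c_\lambda\,e^{i\varphi(x)}\sqrt{\mathsf w(x)}\,P_\lambda(e^{ix})\qquad\text{in }L^2(\mathbb A).$$

### 2.2. Painlevé III, IV and V

We now consider (1.1) for $t\in\mathbb R$, with the potentials
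$$\begin{aligned}
\text{III}:\quad&V=e^{2t}\sinh^2x+e^t(\beta_+e^x+\beta_-e^{-x}),&&x\in\mathbb R,\\
\text{IV}:\quad&V=x^2\Big(t+\frac{x^2}4\Big)^2+\beta x^2+\frac{\nu_0^2-\frac14}{x^2},&&x>0,\\
\text{V}:\quad&V=e^{2t}\sinh^2x+2\beta e^t\cosh x+\frac{\nu_0^2-\frac14}{4\sinh^2\frac x2}-\frac{\nu_1^2-\frac14}{4\cosh^2\frac x2},&&x>0 .
\end{aligned}$$
All parameters are real. We assume $\nu_0\ge1$, which is the condition for essential self-adjointness.

Let $\rho=e^t$ for III and V, and $\rho=t$ for IV. Let $\phi_n(t)$ be the $n$th normalized eigenfunction of $p^2+\rho^2x^2+(\nu_0^2-\frac14)x^{-2}$, where the last term is omitted for III.

Let $p_n$ be the following polynomials, orthonormal with respect to their probability measure $\mu$:

- III: Al-Salam–Chihara, with $q=e^{-\pi h}$ and parameters $q^{\frac12+\beta_-},\,-q^{\frac12+\beta_+}$.
- IV: big $q$-Laguerre, with $q=e^{-2\pi h}$ and parameters $\mathsf a=q^{\nu_0}$, $\mathsf b=-q^{\beta+\nu_0/2}$.
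- V: continuous dual $q$-Hahn, with $q=e^{-2\pi h}$ and parameters $-q^{\frac12+\beta},\,q^{(1+\nu_0\pm\nu_1)/2}$.

For III and V the walls of the potential recede linearly as $t\to-\infty$. Put $\xi=x/|t|$. For III let $I=(-1,1)$ and $\theta=\frac\pi2(1+\xi)$. For V let $I=(0,1)$ and $\theta=\pi\xi$. Let $\mathsf w(\xi)\,d\xi$ be the absolutely continuous part of $\mu$ in the variable $y=\cos\theta$. For $F\in L^2(I)$ define
$$(\mathcal J_tF)(x)=|t|^{-1/2}e^{ix^2/4ht}F(x/|t|).$$

For IV the potential has two wells as $t\to-\infty$, and $\mu$ is supported on the points $\mathsf aq^{k+1}$ and $\mathsf bq^{k+1}$, $k\ge0$. For $y=\mathsf aq^{k+1}$ let $\phi_y^-(t)$ be the $k$th eigenfunction of $p^2+t^2x^2+(\nu_0^2-\frac14)x^{-2}$. For $y=\mathsf bq^{k+1}$ let it be the $k$th eigenfunction of $p^2+4t^2(x-2\sqrt{|t|})^2$, restricted to $x>0$.

We say that a solution *follows* $\phi(t)$ if its distance to $\{e^{i\alpha}\phi(t):\alpha\in\mathbb R\}$ tends to zero.

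**Theorem 2.2 (Quantum Painlevé III, IV, V).** *There is an orthonormal basis of solutions $\psi_n$ which follow $\phi_n(t)$ as $t\to+\infty$. Their constant phases can be chosen so that the following holds.*

*(a) For III and V there is a real function $\varphi$ such that*
$$\mathcal J_t^*\psi_n(t)\to F_n:=e^{i\varphi}\sqrt{\mathsf w}\,p_n(\cos\theta)\qquad\text{weakly in }L^2(I)\text{ as }t\to-\infty .$$
*If the parameters of the polynomials lie in $(-1,1)$, then $\|\psi_n(t)-\mathcal J_tF_n\|\to0$.*

*(b) For IV there is an orthonormal basis of solutions $\psi_y^-$ which follow $\phi_y^-(t)$ as $t\to-\infty$, and*
$$\langle\psi_y^-,\psi_n\rangle=\sqrt{\mu(\{y\})}\;p_n(y).$$

The case $\beta_\pm=0$ of III is the quantum radial sinh-Gordon equation, that is, Painlevé III$_3$. It gives the continuous $q^2$-Hermite polynomials, the family attached to the element $\mathcal Q$ of [LR2]. For instance, the angle $\theta$ of the ground state has the limiting density $\frac1{2\pi}(q^2;q^2)_\infty|(e^{2i\theta};q^2)_\infty|^2$.

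The theorems give a dynamical meaning to the representations in [Ma]. For one particle, the multiplication operator is an observable at one end of the time axis. The $q$-difference operator is the observable $q^{-n}$ at the other end ($q^{-n}+abcdq^{n-1}$ for VI).

## 3. Singular endpoints and two-level systems

### 3.1. Transport to a singular endpoint

Let $T(r,r')$ be the unitary propagator of $i\partial_r\Psi=h(C/r+G(r))\Psi$ for $r>0$, where $C$ is bounded and self-adjoint.

**Lemma 3.1.** *Suppose that $G(r)r^{-ihC}\Phi$ is bounded as $r\to0$, for $\Phi$ in a dense subspace. Then*
$$T(r,0):=\operatorname*{s-lim}_{\epsilon\to0}T(r,\epsilon)\epsilon^{-ihC}$$
*exists and is an isometry. Let $T'$ be a second such propagator with the same $C$. Suppose that $U_rT(r,r')=T'(r,r')U_{r'}$, where the unitaries $U_r$ converge strongly as $r\to0$ to a unitary $U_0$ commuting with $C$. Then $U_rT(r,0)=T'(r,0)U_0$.*

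*Proof.* The derivative of $T(r,\epsilon)\epsilon^{-ihC}\Phi$ in $\epsilon$ is $ihT(r,\epsilon)G(\epsilon)\epsilon^{-ihC}\Phi$, which is bounded. This gives the limit. The second claim follows because the set $\{\epsilon^{-ihC}\Phi\}$ is precompact. $\square$

In particular, if an involution $\Sigma$ commutes with $U_0$, then $U_r$ conjugates $T(r,0)\Sigma T(r,0)^*$ into $T'(r,0)\Sigma T'(r,0)^*$.

We will often replace $G$ by a model $G_0$ with the same $C$. Duhamel's formula gives
$$\|T(r,0)\Phi-T_0(r,0)\Phi\|\le h\int_0^r\|(G-G_0)(r')\,T_0(r',0)\Phi\|\,dr'.\tag{3.1}$$
Our models are unitary, so convergence of $T$ to $T_0$ on an invariant subspace of the model implies convergence of the adjoints there.

### 3.2. Two-level systems

Consider $i\Phi'=\mathcal A(r)\Phi$ in $\mathbb C^2$, with an involution attached to each endpoint. Let $P$ be the probability of passing from the $+1$ eigenvector of the first involution to that of the second. At a pole this is understood as in Lemma 3.1.

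**Lemma 3.2.** *Let all parameters be real and $m>0$. Then $P$ is as follows.*

| | $\mathcal A$ | interval | involutions | $P$ |
|---|---|---|---|---|
| (i) | $\eta\sigma_1+(k\coth r+k'\tanh r)\sigma_3$ | $(0,\infty)$ | $\sigma_3,\ \mathcal A(\infty)/\ell$ | $\frac12+\frac{\cosh\pi\ell\sinh\pi k+\sinh\pi k'}{2\sinh\pi\ell\cosh\pi k}$ |
| (ii) | $\eta\sigma_2+\frac a{\cos r}\sigma_1+\frac b{\sin r}\sigma_3$ | $(0,\frac\pi2)$ | $\sigma_3,\sigma_1$ | $\frac{\cosh\pi(a+b)+\sin\pi\eta}{2\cosh\pi a\cosh\pi b}$ |
| (iii) | $\eta\sigma_2+\gamma\sigma_1+\frac{b+\gamma\cos r}{\sin r}\sigma_3$ | $(0,\pi)$ | $\sigma_3,\sigma_3$ | $\frac{\cosh2\pi b+\cos2\pi\eta}{2\cosh\pi(b+\gamma)\cosh\pi(b-\gamma)}$ |
| (iv) | $\eta\sigma_1+(mr+\frac br)\sigma_3$ | $(0,\infty)$ | $\sigma_3,\sigma_3$ | $\frac{1+e^{-2\pi b}e^{-\pi\eta^2/2m}}{1+e^{-2\pi b}}$ |
| (v) | $m\sigma_3+\frac ar\sigma_1$ | $(0,\infty)$ | $\sigma_1,\sigma_3$ | $\frac1{1+e^{-2\pi a}}$ |
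| (vi) | $\eta\sigma_1\pm mr\sigma_3$ | $\mathbb R$ | $\sigma_3,\sigma_3$ | $e^{-\pi\eta^2/m}$ |

*In (i), $\ell\ne0$ is either eigenvalue of $\mathcal A(\infty)$.*

*Proof.* These are classical formulas, and (vi) is the Landau–Zener formula. We recall a derivation of the others.

Let $\mathcal S,\mathcal S'$ be the two involutions, transported to the space of solutions. Then $2P-1=\frac12\operatorname{tr}\mathcal S\mathcal S'$. At an endpoint $r_*$ where $\mathcal A\sim k\Sigma/|r-r_*|$, the system is invariant under $\Phi(r)\mapsto\Sigma\Phi(2r_*-r)$. Continue solutions through the upper half-plane. The local exponents show that this symmetry acts on solutions as
$$\mathcal M=\sinh\pi k+\cosh\pi k\;\mathcal S,\tag{3.2}$$
and similarly as $\mathcal M'$ at a second pole.

In (ii) and (iii), $\mathcal M'^{-1}\mathcal M$ maps $\Phi(r)$ to $\sigma_1\sigma_3\Phi(r-\pi)$ and to $\Phi(r-2\pi)$, respectively. Letting $\operatorname{Im}r\to\infty$, we find the half-traces $\sin\pi\eta$ and $\cos2\pi\eta$.

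In (i), translation by $i\pi$ acts as $e^{\pi\ell\mathcal S'}$. The operator $e^{-\pi\ell\mathcal S'}\mathcal M$ is the reflection at the pole $i\pi/2$, whose half-trace is $-\sinh\pi k'$.

In (iv) and (v), let $\Phi$ be the normalized solution proportional to $\downarrow$ at $+\infty$. It is recessive just above the positive axis. On continuation to $\arg r=\pi$ it keeps its asymptotic form in (v), and gains only a multiple of the $\uparrow$ solution in (iv). Hence $\langle\Phi,\mathcal M\Phi\rangle$ equals $-e^{-\pi(b+\eta^2/2m)}$ in (iv) and $0$ in (v).

In each case (3.2) now gives $P$. $\square$

## 4. Painlevé VI: Proof of Theorem 2.1

### 4.1. A flat system of Dunkl operators

In terms of the Jacobi theta functions $\theta_k(\cdot|\tau)$, define
$$F_k(x,w)=\frac{\theta_1'(0)\,\theta_k(x-iw)}{\theta_1(x)\,\theta_k(-iw)},\qquad k=1,\dots,4 .$$
These Kronecker functions satisfy $\overline{F_k(x,w)}=F_k(x,-w)=-F_k(-x,w)$ and
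$$\partial_tF_k=i\partial_x\partial_wF_k,\qquad F_k(x,t-w)=e^{ix}F_{5-k}(x,-w).\tag{4.1}$$
Their Fourier series give, for $w>0$ and uniformly in $x$ together with $x$-derivatives,
$$\begin{gathered}F_1=\cot x+i\coth w+O(e^{2w-4t}),\qquad F_2=\cot x+i\tanh w+O(e^{2w-4t}),\\ F_3,F_4=1/\sin x+O(e^{2w-2t}),\end{gathered}\tag{4.2}$$
whenever the exponents tend to $-\infty$.

Define $g_1,\dots,g_4$ by
$$\begin{aligned}\nu_0+\tfrac12&=g_1+g_2+g_3+g_4,&\nu_1+\tfrac12&=g_1+g_2-g_3-g_4,\\ \nu_2+\tfrac12&=g_1-g_2-g_3+g_4,&\nu_3+\tfrac12&=g_1-g_2+g_3-g_4 .\end{aligned}$$
Then $a=q^{g_1+g_4}$, $b=-q^{g_1-g_4}$, $c=q^{\frac12+g_2+g_3}$ and $d=-q^{\frac12+g_2-g_3}$.

Let $W$ be the group of signed permutations, acting on $\mathbb T=(\mathbb R/2\pi\mathbb Z)^N$. We identify $L^2(\mathbb A)$ with the invariant part of $L^2(\mathbb T)$. The positive roots $\alpha$ are $e_j$ and $e_i\pm e_j$ with $i<j$, and $s_\alpha$ denotes the reflection. For $w$ in the alcove $t>w_1>\dots>w_N>0$ put
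$$m_{e_j}=\sum_kg_kF_k(x_j,w_j),\qquad m_\alpha=\frac\kappa2F_1\Big(\frac{\alpha\cdot x}2,\alpha\cdot w\Big)\quad(\alpha=e_i\pm e_j),$$
$$D_\xi=i\partial_\xi-i\sum_{\alpha>0}(\alpha\cdot\xi)\,m_\alpha s_\alpha,\qquad D_j=D_{e_j}.$$
These are the elliptic Dunkl operators of type $BC_N$. They are symmetric. By [BFV, Cha] they commute, and
$$\sum_jD_j^2=-\Delta+\sum_{\alpha>0}\big(|\alpha|^2|m_\alpha|^2+(\partial_\alpha m_\alpha)s_\alpha\big),$$
where $\partial_\alpha$ acts in $x$.

The function $|m_{e_j}|^2$ is even and elliptic in $x_j$, with periods $2\pi,2\pi\tau$. Comparing poles shows that it equals $\frac14\sum_k(\nu_k+\frac12)^2\wp(x_j/2+\omega_k)$ plus a function of $(w,t)$. Likewise, for $\alpha=e_i\pm e_j$, $|m_\alpha|^2$ equals $\frac14\kappa^2\wp(\alpha\cdot x/2)$ plus a function of $(w,t)$. Remove these functions and write
$$K=\sum_jD_j^2-\Theta(w,t),$$
so that $K$ depends on $w$ only through the terms $\partial_\alpha m_\alpha$. The heat equation in (4.1) gives $\partial_tD_j=\partial_{w_j}K$, and clearly $\partial_{w_i}D_j=\partial_{w_j}D_i$. Thus the system
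$$i\partial_{w_j}\Psi=hD_j\Psi,\qquad i\partial_t\Psi=hK\Psi\tag{4.3}$$
is formally flat. The operator $K$ is regular at $w=0$. Comparing poles again shows that there it commutes with $W$ and restricts to $H(t)$ on $L^2(\mathbb A)$, up to a scalar which we ignore.

Let $w_*=t\hat w$ be the incentre of the alcove, and normalize $\Theta(w_*,t)=0$. By (4.2), $D_j(w_*,t)$ tends to a trigonometric Cherednik operator $D_j^0$, and $K(w_*,t)$ tends to $K^0=\sum(D_j^0)^2$. The differences are exponentially small in norm.

We use the following facts [Op, C2]. The $D_j^0$ are diagonal in an orthonormal basis $f_\lambda$, $\lambda\in\mathbb Z^N$, which consists of $\delta$ times the nonsymmetric Jacobi polynomials. The joint eigenvalues are distinct and equal to
$$\tilde\lambda=u(\lambda^++\varrho),\qquad\varrho_j=g_1+g_2+\kappa(N-j),$$
where $\lambda^+$ is a partition and $u\in W$ is the shortest element with $\lambda=u\lambda^+$. The space $\mathcal V_\lambda=\operatorname{span}\{f_\mu:\mu\in W\lambda\}$ is $W$-invariant, and it contains $\delta J_\lambda$ if $\lambda$ is a partition.

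The differences $D_j-D_j^0$ and $K-K^0$ lie in the algebra generated by $C^\infty(\mathbb T)$ and $W$. By the Leibniz rule for Dunkl operators, this algebra acts boundedly on each space $\operatorname{Dom}(K^0)^k$. Dyson series therefore define unitary propagators for (4.3) which preserve all these spaces. Hence formal flatness implies that transport depends only on the endpoints of the path. Let $\mathfrak H$ be the Hilbert space of solutions of (4.3).

### 4.2. Conserved operators

The following table lists the walls $r_i=0$ of the alcove. It also gives an involution $s_i$ for each wall, and the generator $D^{(i)}$ of normal transport in the variable $r_i$ (up to a scalar for $i=0$).

| $i$ | $r_i$ | $s_i$ | $D^{(i)}$ | $(k_i,k_i')$ |
|---|---|---|---|---|
| $0$ | $t-w_1$ | $e^{ix_1}s_{e_1}$ | $-D_1-\frac12$ | $(g_4,g_3)$ |
| $0<i<N$ | $w_i-w_{i+1}$ | $s_{e_i-e_{i+1}}$ | $\frac12(D_i-D_{i+1})$ | $(\frac\kappa2,0)$ |
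| $N$ | $w_N$ | $s_{e_N}$ | $D_N$ | $(g_1,g_2)$ |

The generators of transport at constant $r_i$ are the $D_\xi$ with $\xi$ parallel to the wall, together with $K$ if $i\ge1$ and $K+D_1$ if $i=0$. They are regular on the open wall, while $D^{(i)}=k_is_i/r_i+\text{regular}$.

Combine conjugation by $s_i$ with reflection of $w$ in the wall. This changes the sign of $D^{(i)}$ and preserves the other generators. For $i=0$ one uses (4.1) and $K+D_1=(D_1+\frac12)^2+\sum_{j>1}D_j^2-\Theta-\frac14$. In particular, on the wall the tangential generators commute with $s_i$.

By Lemma 3.1, transporting $s_i$ from the wall defines a bounded self-adjoint operator $\mathcal S_i$ on $\mathfrak H$. It depends neither on the point of the wall nor on $t$. Put
$$\mathsf T_i=\sinh\pi hk_i+\cosh\pi hk_i\;\mathcal S_i .$$

In the same way, transport from $w=0$ along the ray through $w_*$ defines an isometry $\iota$ from the solutions of $i\partial_t\psi=hH\psi$ into $\mathfrak H$.

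**Lemma 4.1.** *We have $\mathcal S_i\iota=\iota$ for $1\le i\le N$.*

*Proof.* Near $w=0$, $D_\xi$ is $\sum_\alpha(\alpha\cdot\xi)k_\alpha s_\alpha/(\alpha\cdot w)$ plus a regular operator, where $k_\alpha=g_1$ or $\kappa/2$. Let $\Phi\in\operatorname{Dom}K^0$ be invariant. Then $\prod_\alpha(\alpha\cdot w)^{-ihk_\alpha}\Phi$ solves the $w$-equations with a bounded error. Up to a constant phase it therefore equals $\iota\Phi+O(|w|)$, uniformly up to the walls. Computing $\mathcal S_i$ at a point $w$ of the $i$th wall gives $\|\mathcal S_i\iota\Phi-\iota\Phi\|=O(|w|)$. Now let $w\to0$. $\square$

### 4.3. The limit $t\to\infty$

Let $s_1,\dots,s_N$ act on $\mathbb Z^N$ in the usual way, and let $s_0\lambda=(-1-\lambda_1,\lambda_2,\dots)$. Let $L_i$ be the operator $D^{(i)}$ with $D_j$ replaced by $D_j^0$. Its eigenvalue $\ell_i(\lambda)$ on $f_\lambda$ is nonzero, and $|\ell_i(\lambda)|>|k_i+k_i'|$ unless $s_i\lambda=\lambda$. Put
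$$A_i(\lambda)=\frac{q^{-k_i}-q^{k_i}+(q^{-k_i'}-q^{k_i'})\,q^{\ell_i(\lambda)}}{1-q^{2\ell_i(\lambda)}}.$$

We recall the polynomial representation of Noumi, Sahi and Stokman [Sa, St]. The affine Hecke algebra of type $C_N$, with generators $\mathsf T_0,\dots,\mathsf T_N$ and relations $(\mathsf T_i-q^{-k_i})(\mathsf T_i+q^{k_i})=0$, acts on Laurent polynomials in $z_1,\dots,z_N$ as follows.

1. Its Bernstein elements $Z_j$, with $Z_1=\mathsf T_0\mathsf T_1\cdots\mathsf T_N\cdots\mathsf T_1$, act as multiplication by $z_j$. The $W$-invariant polynomials in the $Z_j^{\pm1}$ are central.
2. There is a basis $E_\lambda$, with $E_0=1$, in which $\mathsf T_i=A_i+\mathsf I_i$. Here $A_i$ is diagonal with entries $A_i(\lambda)$. The vector $\mathsf I_iE_\lambda$ is a nonzero multiple of $E_{s_i\lambda}$ if $s_i\lambda\neq\lambda$, and is zero otherwise. The intertwiners $\mathsf I_i$ satisfy the braid relations.
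3. For a partition $\lambda$, the vectors in $\operatorname{span}\{E_\mu:\mu\in W\lambda\}$ on which $\mathsf T_i=q^{-k_i}$ for all $i\geq1$ are the multiples of $P_\lambda$.

These statements hold at our parameter values, because the $\tilde\lambda$ are distinct and the $\ell_i(\lambda)$ satisfy the inequalities above.

**Proposition 4.2.** *The operators $\mathsf T_i$ on $\mathfrak H$ satisfy the relations of this algebra. For each partition $\lambda$, the vector $\iota\psi_\lambda$ is a multiple of $P_\lambda(Z)\,\iota\psi_0$.*

*Proof.* The generator along the ray $(w_*,t)$ converges exponentially. So $\mathfrak H$ has an orthonormal basis $\mathsf e_\lambda$ with
$$\mathsf e_\lambda(w_*,t)=e^{-ih(|\tilde\lambda|^2t+\tilde\lambda\cdot w_*)}f_\lambda+o(1).\tag{4.4}$$

The normal segment from $w_*$ to the $i$th wall stays at a distance of order $t$ from all other poles. On this segment (4.1) and (4.2) give
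$$D^{(i)}=L_i+(k_i\coth r_i+k_i'\tanh r_i-k_i-k_i')\,s_i+O(e^{-Ct}).$$
The segment has length $O(t)$, so the error is negligible by (3.1).

The reflection symmetry of §4.2 shows that $L_i-(k_i+k_i')s_i$ anticommutes with $s_i$. The operators $R_i=s_i-(k_i+k_i')L_i^{-1}$ are the intertwiners of the degenerate double affine Hecke algebra [C2]. They satisfy the braid relations, and they map $f_\lambda$ to a multiple of $f_{s_i\lambda}$, which vanishes exactly when $s_i\lambda=\lambda$. The transport therefore splits into blocks $\operatorname{span}\{f_\lambda,f_{s_i\lambda}\}$. On a two-dimensional block it is system (i) of Lemma 3.2, with parameters $h\ell_i(\lambda),hk_i,hk_i'$. On a one-dimensional block $s_i=1$.

The exponent in (4.4) is $-ih\ell_i(\lambda)r_i$ plus a quantity which is the same for $\lambda$ and $s_i\lambda$. So in the basis $\mathsf e_\lambda$ the operator $\mathcal S_i$ is an involution, and
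$$\mathsf T_i=A_i+\mathsf I_i,\qquad \mathsf I_i=R_iB_i(L_i).$$
Here the diagonal part comes from Lemma 3.2(i), and the function $B_i$ depends only on $(k_i,k_i')$. In a braid relation, both sides collect the factors $B_i$ over the same set of roots. Hence the $\mathsf I_i$ satisfy the braid relations. Moreover, the quadratic relation gives $\mathsf I_i^2=(q^{-k_i}-A_i)(q^{k_i}+A_i)$, just as in the polynomial representation.

For $\lambda\in\mathbb Z^N$ take a reduced word $s_{i_1}\cdots s_{i_l}$ for the shortest element of the affine Weyl group that sends $0$ to $\lambda$. The vector $\mathsf I_{i_1}\cdots\mathsf I_{i_l}\mathsf e_0$ is a nonzero multiple of $\mathsf e_\lambda$, and it does not depend on the word. In this basis the matrices of the $\mathsf I_i$ are determined by the $\mathsf I_i^2$. The same is true in the polynomial representation. So the span of the $\mathsf e_\lambda$ is isomorphic to that representation, with $\mathsf e_\lambda$ corresponding to a multiple of $E_\lambda$. The relations extend to $\mathfrak H$ by continuity.

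Finally, on the segment from $0$ to $w_*$, (4.2) shows that $D_\xi$ is $D_\xi^0$ plus a scalar combination of the $s_\alpha$, up to $O(e^{-Ct})$. Such an operator preserves $\mathcal V_\lambda$. Hence $\iota\psi_\lambda$ lies in the span of the $\mathsf e_\mu$ with $\mu\in W\lambda$. Lemma 4.1 and property 3 complete the proof. $\square$

### 4.4. The limit $t\to0$

As $t\to0$, the potential of $H(t)$ tends to zero on compact subsets of $\mathbb A$. So for $F\in C_c^\infty(\mathbb A)$ the norm $\|H(t)F\|$ stays bounded, and there is a unique solution $\Omega F$ which tends to $F$. The map $\Omega$ extends to an isometry on $L^2(\mathbb A)$.

**Proposition 4.3.** *If $f$ is a $W$-invariant Laurent polynomial, then $f(Z)\,\iota\Omega F=\iota\Omega\big(f(e^{ix})F\big)$.*

*Proof.* Put $\zeta=\pi w/2t$. By Jacobi's imaginary transformation, for $0<x<\pi$,
$$\frac{2t}\pi F_1\to\frac{i\,e^{-i(1-2x/\pi)\zeta}}{\sin\zeta},\qquad\frac{2t}\pi F_4\to\frac{e^{-i(1-2x/\pi)\zeta}}{\cos\zeta},\qquad\frac{2t}\pi F_2,\ \frac{2t}\pi F_3\to0 .$$
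The errors are uniformly small up to the poles in $\zeta$, for $x$ in compact sets. In the variable $\zeta$ the derivative term of $D_\xi$ is multiplied by $2t/\pi$, so it disappears on smooth functions.

Take $x\in(-\pi,\pi)^N$, put $\epsilon_\alpha=\operatorname{sgn}(\alpha\cdot x)$, and write $\Psi=e^{ix\cdot\zeta/\pi}\Phi$. The limiting system is
$$i\nabla_\zeta\Phi=\Big[\frac x\pi+h\sum_{\alpha>0}\alpha\,k_\alpha\big(\cot(\alpha\cdot\zeta)-i\epsilon_\alpha\big)s_\alpha-hg_4\sum_je_j(\tan\zeta_j+i\epsilon_{e_j})\,s_{e_j}\Big]\Phi,\tag{4.5}$$
with $k_\alpha$ as in Lemma 4.1. It acts separately on each orbit $Wx$. Apply (3.1) to smooth data supported in the set of regular $x$. It follows that $\mathcal S_i$ and, up to a scalar phase, $\iota$, evaluated at $(w_*,t)$, converge strongly to the corresponding operators of (4.5). It remains to show that $f(Z)$ is the scalar $f(e^{ix})$ on each regular orbit.

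System (4.5) is a trigonometric Knizhnik–Zamolodchikov system, equivariant under $W\ltimes\pi\mathbb Z^N$. By (3.2), $\mathsf T_i$ is its monodromy along a positive half-turn around the $i$th wall. The Bernstein elements are therefore the monodromies of the translations by $\pi e_j$, up to a common inversion, taken with $\operatorname{Im}\zeta$ deep in a Weyl chamber [C3, Ch. 1].

In that region the coefficients of (4.5) tend to constants. Take the positive chamber, so that $\cot\to-i$ and $\tan\to i$; the opposite chamber is symmetric. Then $s_\alpha$ is multiplied by $1+\epsilon_\alpha$. The limit is thus triangular when the orbit is ordered by $\varrho\cdot x$, and its diagonal is $x/\pi$. The joint eigenvalues of the $Z_j$ are consequently the distinct points $e^{iux}$, $u\in W$. Hence $f(Z)=f(e^{ix})$. $\square$

### 4.5. End of the proof

The $\mathsf T_i$ are self-adjoint, and the anti-involution which fixes them fixes the centre of the Hecke algebra pointwise. So the operators $f(Z)$, with $f$ real and invariant, are bounded, self-adjoint and commuting. By Proposition 4.2 they preserve the range of $\iota$, and $\iota\psi_0$ is cyclic there.

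The joint spectral measure of $\iota\psi_0$ has compact support and integrates $P_\lambda$ to $\delta_{\lambda0}$. It is therefore $\mathsf w\,dx$. Thus the solution space is identified with $L^2(\mathbb A,\mathsf w\,dx)$, and $\psi_\lambda$ with $c_\lambda P_\lambda$, where $|c_\lambda|=1$.

By Proposition 4.3, $\Omega$ becomes an isometry $L^2(\mathbb A)\to L^2(\mathbb A,\mathsf w\,dx)$ which commutes with all multiplication operators. It is therefore multiplication by $e^{-i\varphi}\mathsf w^{-1/2}$ for some real $\varphi$. In particular it is onto, and $\psi_\lambda=\Omega(c_\lambda e^{i\varphi}\sqrt{\mathsf w}P_\lambda)$. This proves Theorem 2.1.

## 5. Painlevé III, IV and V: Proof of Theorem 2.2

### 5.1. A conserved operator

The letters $a,b$ now denote new parameters. Define $m=m_1+im_2$ by
$$\begin{aligned}
\text{III}:\quad&m=-e^t\sinh(x-iw)+\frac a{\cos w}+\frac{ib}{\sin w},&&0<w<\tfrac\pi2,\\
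\text{IV}:\quad&m=A(x)-x\Big(t+\frac{x^2}4-\frac{w^2}2\Big)+iw\Big(t+\frac{x^2}2-\frac{w^2}4\Big)+\frac{ib}w,&&w>0,\\
\text{V}:\quad&m=A(x)-e^t\sinh(x-iw)+i\,\frac{b+\gamma\cos w}{\sin w},&&0<w<\pi .
\end{aligned}$$
With $g=\nu_0+\frac12$, the remaining data are as follows.

- III: $\beta_\pm=b-\frac12\mp a$ and $A=0$.
- IV: $b=\beta+\frac{\nu_0}2+1$ and $A=g/x$.
- V: $b=\beta+\frac12$, $\gamma=\frac12(1+\nu_0+\nu_1)$ and $A=\frac g2\coth\frac x2+\frac12(\nu_1+\frac12)\tanh\frac x2$.

Direct expansion shows in each case that
$$\partial_tm=i\partial_x\partial_wm,\qquad|m|^2=V_0(x,t)+\Theta(w,t)$$
for some functions $V_0$ and $\Theta$. On $\mathbb C^2$-valued functions of $x$ put
$$D=-p\sigma_2+m_1\sigma_1+m_2\sigma_3,\qquad K=D^2-\Theta=p^2+V_0+m_{1,x}\sigma_3-m_{2,x}\sigma_1 .$$
Then $\partial_tD=\partial_wK$. The operator $K$ is regular at the finite endpoints of the $w$-interval. At $w=0$ it is diagonal, and its upper entry is $p^2+V$ up to a scalar. At the right endpoint it commutes with $\Sigma=\sigma_1$ for III and with $\Sigma=\sigma_3$ for V.

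Let $Q=-p\sigma_2+A\sigma_1$. Then $K=Q^2+\mathcal F+O(\mathcal F^{1/2})$, where $\mathcal F=1+e^{2t}\sinh^2x$ or $1+x^2(t+x^2/4)^2$. Since $\nu_0\ge1$, the operators $K$ and $D$ are essentially self-adjoint on $C_c^\infty$. On this core,
$$\operatorname{Re}\langle Q^2\Psi,\mathcal F\Psi\rangle\ge-\|(\mathcal F^{1/2})'\Psi\|^2 .$$
It follows that $\operatorname{Dom}K=\operatorname{Dom}Q^2\cap\operatorname{Dom}\mathcal F$. This domain, and the form domain $\operatorname{Dom}D$, do not depend on $(w,t)$. By Kato's theorem [Ka], $hK$ and $hD$ generate unitary propagators $U_w(t,t')$ and $T_t(w,w')$ which preserve their domains.

Let $\Phi,\Psi$ be solutions of the $t$-equation in $\operatorname{Dom}K$. Since $K$ is a function of $D$, we have $\partial_t\langle\Phi,D\Psi\rangle=\langle\Phi,K_w\Psi\rangle$. Duhamel's formula then gives $i\partial_wU_w=h\big(D(t)U_w-U_wD(t')\big)$ weakly. Hence
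$$U_w(t,t')\,T_{t'}(w,w')=T_t(w,w')\,U_{w'}(t,t').$$

For III and V let $\Pi(w)$ be the projection $\frac12(1+\Sigma)$, transported from the right endpoint by Lemma 3.1. For IV we define $\Pi$ by the next lemma.

In case IV, for large $|t|$, we rescale $x$ and $w$ by $|t|^{1/2}$. This leaves $A$ and the pole in $w$ unchanged. All three cases then have the form
$$m=A(x)+\Lambda M(x,w)+M^1(w),\qquad\Lambda=e^t\text{ or }t^2,$$
where $M$ depends on $t$ at most through its sign. For IV, with $\pm=\operatorname{sgn}t$,
$$|M|^2=x^2(1\pm x^2/4)^2+w^2(1\mp w^2/4)^2 .$$
Put $d=w-2$ for $t>0$ and $d=w$ for $t<0$.

**Lemma 5.1.** *In case IV, let $P_+(w)$ be the positive spectral projection of $D$. The norm limit $\Pi(w)=\lim_{w'\to\infty}T(w,w')P_+(w')T(w',w)$ exists and is conserved by $U_w$. If $S$ and $\Lambda$ are large and $d\ge S\Lambda^{-1/2}$, then $\|\Pi(w)-P_+(w)\|\lesssim S^{-2}$.*

*Proof.* In this region $|M|\gtrsim d$, and $|M|\asymp(x^2+w^2)^{3/2}$ at infinity. Also
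$$D^2=Q^2+|\Lambda M+M^1|^2+O\big(\Lambda(1+x^2+w^2)\big)\ge\tfrac12\Lambda^2|M|^2 .$$
Hence $\|D^{-1}\|\lesssim(\Lambda d)^{-1}$ and $\|(\partial_w^jD)D^{-1}\|\lesssim d^{-j}$ for $j=1,2$. For fixed $t$ and large $w$ the same bounds hold with $\Lambda=1$ and $d=w$.

Put $R=(D-iy)^{-1}$ and $Z=\frac1{2\pi}\int_{\mathbb R}RD_wR^2\,dy$. Since $\int R^2dy=0$,
$$[D,Z]=-\frac1{2\pi}\int RD_wR\,dy=\partial_wP_+ .$$
The bounds above give $\|Z\|\lesssim(\Lambda d^2)^{-1}$ and $\|Z_w\|\lesssim(\Lambda d^3)^{-1}$. The derivative of $T^*(P_+-Z/ih)T$ is $-T^*Z_wT/ih$. Integrating it proves the existence of $\Pi$ and the estimate.

For fixed $t$ and large $w$ we have $D_t^2=x^2+w^2\lesssim|D|$. So $\partial_tP_+=-\frac1{2\pi}\int RD_tR\,dy$ tends to zero in norm as $w\to\infty$. As $P_+$ commutes with $K$, this shows that $\Pi$ is conserved. $\square$

In all cases let $X(t)$ be the upper left entry of $T_t(w,0)^*\,\Pi(w)\,T_t(w,0)$. It is a bounded self-adjoint operator on scalar functions and does not depend on $w$. By Lemma 3.1 it is conserved by (1.1). It therefore defines an operator $X$ on the space of solutions.

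### 5.2. The solutions $\psi_n$

**Lemma 5.2.** *There is an orthonormal basis of solutions $\psi_n$ which follow $\phi_n(t)$ as $t\to+\infty$.*

*Proof.* We use the original variable $x$. For III and V, subtract from $V$ the value at $x=0$ of its term linear in $e^t$. Put $H=p^2+V$ and $l=\dot\rho/\rho$. Let $\chi=\tanh x$ for III and V, and $\chi=x$ for IV. Define
$$\Gamma=\tfrac12(\chi p+p\chi),\qquad\mathcal I=\rho^{-1}\Big(H+\frac l{2h}\Gamma\Big).$$
The Heisenberg derivative of $\mathcal I$ is
$$\frac l\rho\Big[p(\chi'-1)p-\frac{\chi'''}4+\Big(\frac{V_t}l-V-\frac{\chi V_x}2\Big)\Big]+\frac{\dot l-l^2}{2h\rho}\,\Gamma .$$
This identity holds on $C_c^\infty$ and extends to $\operatorname{Dom}H$ as an identity of forms.

We have $\chi'\le1$. The expression in round brackets is $-tx^4-x^6/4-2\beta x^2$ for IV, and $O(1+\rho|\sinh x|)$ for III and V. For a suitable $C$ and large $t$, the operator $\mathcal I+C$ dominates a multiple of $1+p^2/\rho+\rho x^2$, and also of $\rho\sinh^2x$ for III and V. The Heisenberg derivative is therefore at most $\epsilon(t)(\mathcal I+C)$, where $\epsilon\lesssim l\rho^{-1/2}$ is integrable.

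Let $\mathcal R(t)$ be $e^{-\int_t^\infty\epsilon}(\mathcal I+C)^{-1}$, regarded as an operator on solutions. By the last estimate it increases with $t$, so it has an injective strong limit $\mathcal R$.

In the variable $\rho^{1/2}x$, the operator $\mathcal I$ converges on a core to the oscillator with eigenfunctions $\phi_n$. By the lower bound above, the resolvents are collectively compact and converge in norm. By the min–max principle, $\mathcal R$ is compact and has the same simple eigenvalues as the resolvent of this oscillator. Dini's theorem then gives $\mathcal R(t)\to\mathcal R$ in norm. The eigenvectors of $\mathcal R$ are the required solutions. $\square$

### 5.3. The limit $t\to+\infty$

**Proposition 5.3.** *In the basis $\psi_n$ the operator $X$ is tridiagonal, with*
$$X_{nn}=u_nv_n+(1-u_n)(1-v_{n-1}),\qquad|X_{n,n+1}|^2=u_nv_n(1-u_{n+1})(1-v_n),$$
*where $u_n$ and $v_n$ are as follows.*

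| | $u_n$ | $v_n$ |
|---|---|---|
| III | $\frac{1+q^{n+2b}}{1+q^{2b}}$ | $\frac1{1+q^{2a}}$ |
| IV | $\frac{1+q^{n+b}}{1+q^b}$ | $1-q^{n+\nu_0+1}$ |
| V | $\frac{1+q^{n+b+\gamma}}{1+q^{b+\gamma}}$ | $\frac{1+q^{n+\nu_0+1+b-\gamma}}{1+q^{b-\gamma}}$ |

*Proof.* We write $\approx$ for equality up to an error which vanishes when first $\Lambda\to\infty$ and then $S\to\infty$. We have
$$|M|^2=f(x)^2+\mathsf m(w)^2,\qquad M(0,w)=i\,\mathsf m(w).$$
Here $(f,\mathsf m)=(\sinh x,\sin w)$ for III and V, and $(f,\mathsf m)=(x+x^3/4,\;w-w^3/4)$ for IV.

Put $w_-=S\Lambda^{-1/2}$. For III, IV and V respectively, put $w_+=\frac\pi2-S\Lambda^{-1}$, $\;2-S\Lambda^{-1/2}$ and $\pi-S\Lambda^{-1/2}$.

Let $y=\Lambda^{1/2}x$ and
$$Q_\pm=-p_y\sigma_2+(\pm y+g/y)\sigma_1,$$
where $g/y$ is omitted for III. The squares $Q_\pm^2$ are diagonal oscillators. Let $\mathbf a_n$ ($n\ge0$) be their eigenfunctions in the $\uparrow$ component, and $\mathbf b_n$ ($n\ge1$) those in the $\downarrow$ component, in increasing order. Thus $\mathbf a_n=\phi_n\!\uparrow$.

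The operator $Q_-$ annihilates $\mathbf a_0$ and couples $\mathbf a_n$ to $\mathbf b_n$. On this pair $Q_-^2=2n$ for III and $Q_-^2=4n$ otherwise. For IV and V, the operator $Q_+$ couples $\mathbf a_n$ to $\mathbf b_{n+1}$, and on this pair $Q_+^2=4(n+\nu_0+1)$.

*Step 1: the left layer.* In the variable $r=\Lambda^{1/2}w\in(0,S)$ the generator tends to $Q_-+(r+b'/r)\sigma_3$. Here $b'=b$ for III and IV, and $b'=b+\gamma$ for V. By (3.1) and Lemma 3.2(iv),
$$T(w_-,0)\,\mathbf a_n\approx\sqrt{u_n}\,\mathbf a_n+\sqrt{1-u_n}\,\mathbf b_n,$$
up to a phase in each term.

*Step 2: the right layer.* The limiting generators are as follows, up to an overall sign which can be removed by complex conjugation.

- III: $\sigma_3+a\sigma_1/r$, with $r=\Lambda(\frac\pi2-w)$.
- IV: $Q_+-2r\sigma_3$, with $r=\Lambda^{1/2}(w-2)\in(-S,S)$.
- V: $Q_++(r+(b-\gamma)/r)\sigma_3$, with $r=\Lambda^{1/2}(\pi-w)$.

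Each of them preserves the planes $\operatorname{span}\{\mathbf a_n,\mathbf b_{n+1}\}$. For IV, at $r=S$, Lemma 5.1 gives $\Pi\approx P_+$. Moreover, $\mathbf a_n$ and $\mathbf b_{n+1}$ are approximate eigenvectors of $\Lambda^{-1/2}D$ there, with eigenvalues $-2S$ and $2S$. So $\Pi$ is approximately the projection onto $\downarrow$.

Now apply Lemma 3.2(v), (vi) and (iv), respectively. On each plane, $\Pi(w_+)$ is approximately a rank one projection, and $\langle\mathbf a_n,\Pi(w_+)\mathbf a_n\rangle\approx v_n$.

*Step 3: the interval $[w_-,w_+]$.* We show that $T(w_+,w_-)$ preserves each $\mathbf a_n$ and $\mathbf b_n$ up to a phase. Put
$$\mathcal E=1+\Lambda^{-1}Q^2+\Lambda f^2,\qquad\|Z\|_*=\|Z\mathcal E^{-1/2}\|.$$
Then $\|Q\|_*\le\Lambda^{1/2}$ and $\|f\|_*\le\Lambda^{-1/2}$. The function $M-i\mathsf m$ and its $w$-derivative are $O(|f|)$. Hence
$$\mathcal B:=\frac D{\Lambda\mathsf m}=\sigma_3+Z,$$
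where
$$\|Z\|_*\lesssim\frac1{\Lambda^{1/2}\mathsf m}+\frac{|M^1|}{\Lambda\mathsf m},\qquad\|Z_w\|_*\lesssim\frac1{\Lambda^{1/2}\mathsf m^2}+\frac{|(M^1/\mathsf m)_w|}\Lambda .$$
By the choice of $w_\pm$, for large $\Lambda$,
$$\sup\|Z\|_*+\int_{w_-}^{w_+}\|Z_w\|_*\,dw\lesssim S^{-1}.\tag{5.1}$$

Let $\alpha(w)=\operatorname{Re}M_x(0,w)$. Expanding $D^2$ gives
$$\Lambda^{-1}D^2=\mathcal E+\alpha\sigma_3+Z^1+\vartheta(w),$$
where $\vartheta$ is a scalar. The matrix function $Z^1(x,w)$ is smooth and vanishes at $x=0$, and $|Z^1|+|Z^1_w|\lesssim|f|$. Therefore
$$\mathcal N:=\Lambda^{-1}D^2-\vartheta-\alpha\mathcal B=\mathcal E+(Z^1-\alpha Z),$$
and the last bracket also satisfies (5.1).

The bounded operator $\mathcal B\mathcal N^{-1}$ is a function of $D(w)$, so its Heisenberg derivative in $w$ is its ordinary derivative. By (5.1), its total variation is $O(S^{-1})$, and it is within $O(S^{-1})$ of $\sigma_3\mathcal E^{-1}$. Hence
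$$\big\|[T(w_+,w_-),\sigma_3\mathcal E^{-1}]\big\|\lesssim S^{-1}.$$
In the variable $y$, the operator $\sigma_3\mathcal E^{-1}$ converges in norm, as in Lemma 5.2. The limit is compact, with simple eigenvalues and with eigenvectors $\mathbf a_n,\mathbf b_n$. This proves the claim.

Combining the three steps, we obtain the limits of $\langle\phi_n,X(t)\phi_n\rangle$ and $|\langle\phi_n,X(t)\phi_k\rangle|$. Since $X$ is conserved, Lemma 5.2 gives the proposition. $\square$

Compare Proposition 5.3 with the recurrence relations in [KLS, §§14.3, 14.8, 14.11]. Let $Y$ be the Jacobi matrix of multiplication by $y$ in the basis $p_n$. After a choice of the phases of the $\psi_n$,
$$\begin{aligned}
\text{III}:\quad X&=\frac{1+q^{2a+2b}-2q^{a+b}Y}{(1+q^{2a})(1+q^{2b})},\\
\text{IV}:\quad X&=\frac{1-Y}{1+q^b},\\
\text{V}:\quad X&=\frac{1+q^{2b}+2q^bY}{(1+q^{b+\gamma})(1+q^{b-\gamma})}.
\end{aligned}\tag{5.2}$$
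We identify the space of solutions with $L^2(\mu)$ by $\psi_n\mapsto p_n$. Then $Y$ is multiplication by $y$.

### 5.4. The limit $t\to-\infty$

*Proof of Theorem 2.2(a).* For $F\in C_c^\infty(I)$, the function $\mathcal J_tF$ solves (1.1) with an error $O(t^{-2})$, because $V$ is exponentially small on its support. Hence there is an isometry $\Omega$ from $L^2(I)$ to the solutions such that $\|(\Omega F)(t)-\mathcal J_tF\|\to0$.

On such functions $p$ acts as $-\xi/2h$, up to $O(1/|t|)$. In case V we also have $A\to\gamma$. The operator $hD$ therefore tends to system (ii) of Lemma 3.2 for III and to system (iii) for V. The parameter $\eta$ is $\xi/2$, and $a,b,\gamma$ are multiplied by $h$. By (3.1), $X\Omega=\Omega P(\xi)$, where $P$ is the probability in Lemma 3.2. Comparison with (5.2) gives
$$Y\Omega=\Omega\cos\theta .$$

The map $\xi\mapsto\cos\theta$ is a diffeomorphism of $I$ onto $(-1,1)$. An isometry $L^2(I)\to L^2(\mu)$ with this intertwining property must be multiplication by $e^{-i\varphi}\mathsf w^{-1/2}$, for some real $\varphi$. Its range is the absolutely continuous subspace. Hence $\Omega^*\psi_n=F_n$, which is the asserted weak limit. If the parameters lie in $(-1,1)$, then $\mu$ has no atoms. In that case $\Omega$ is unitary and $\psi_n=\Omega F_n$. $\square$

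*Proof of Theorem 2.2(b).* For $t<0$ the function $M$ vanishes only at $(x,w)=(0,0)$ and $(2,0)$. Rescale by $\Lambda^{1/2}$ around these points. The limiting generators are
$$Q_++(-r+b/r)\sigma_3\qquad\text{and}\qquad-p_y\sigma_2-2y\sigma_1+(r+b/r)\sigma_3 .$$
Near the second point we multiply the oscillator functions by a cutoff which vanishes near $x=0$. The resulting error is exponentially small.

The $k$th state of the corresponding well, placed in the $\uparrow$ component, lies in an invariant block of dimension at most two. The squared coupling is $4(k+\nu_0+1)$ in the first well and $4k$ in the second. By Lemma 5.1, at $r=S$ the projection $\Pi$ acts on these blocks approximately as the projection onto $\downarrow$ and onto $\uparrow$, respectively.

Apply (3.1) and Lemma 3.2(iv), after conjugating by $\sigma_1$ in the first case. We find that the well states are approximate eigenvectors of $X(t)$, with eigenvalues
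$$\frac{1-q^{k+\nu_0+1}}{1+q^b}\qquad\text{and}\qquad\frac{1+q^{k+b}}{1+q^b}.$$
By (5.2), this says that $\|(Y(t)-y)\phi_y^-(t)\|\to0$ for $y=\mathsf aq^{k+1}$ and $y=\mathsf bq^{k+1}$.

Each such $y$ is a simple isolated eigenvalue of the conserved operator $Y$. Its eigenvector therefore follows $\phi_y^-(t)$. In $L^2(\mu)$ these eigenvectors are the functions $\mu(\{y\})^{-1/2}\mathbf 1_{\{y\}}$. They form an orthonormal basis, and their inner products with $p_n$ are $\sqrt{\mu(\{y\})}\,p_n(y)$. This completes the proof of Theorem 2.2. $\square$

## References

[AL] F. Atai and E. Langmann, Series solutions of the non-stationary Heun equation, *SIGMA* 14 (2018), 011.

[BFV] V. M. Buchstaber, G. Felder and A. P. Veselov, Elliptic Dunkl operators, root systems, and functional equations, *Duke Math. J.* 76 (1994).

[Cha] O. Chalykh, Quantum Lax pairs via Dunkl and Cherednik operators, *Comm. Math. Phys.* 369 (2019).

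[C1] I. Cherednik, Elliptic quantum many-body problem and double affine Knizhnik–Zamolodchikov equation, *Comm. Math. Phys.* 169 (1995).

[C2] I. Cherednik, Intertwining operators of double affine Hecke algebras, *Selecta Math.* 3 (1997).

[C3] I. Cherednik, *Double Affine Hecke Algebras*, Cambridge University Press, 2005.

[EM] P. Etingof and X. Ma, On elliptic Dunkl operators, *Michigan Math. J.* 57 (2008).

[FSV] G. Felder, L. Stevens and A. Varchenko, Modular transformations of the elliptic hypergeometric functions, Macdonald polynomials, and the shift operator, *Mosc. Math. J.* 3 (2003).

[Ka] T. Kato, Integration of the equation of evolution in a Banach space, *J. Math. Soc. Japan* 5 (1953).

[Ki] A. A. Kirillov, Jr., On an inner product in modular tensor categories, *J. Amer. Math. Soc.* 9 (1996).

[KLS] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010.

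[Ko] T. H. Koornwinder, Askey–Wilson polynomials for root systems of type $BC$, *Contemp. Math.* 138 (1992).

[LR1] J. Lenells and J. Roussillon, Non-polynomial $q$-Askey scheme: integral representations, eigenfunction properties, and polynomial limits, arXiv:2105.10896.

[LR2] J. Lenells and J. Roussillon, Semiclassical limit of a non-polynomial $q$-Askey scheme, arXiv:2407.03464.

[Ma] M. Mazzocco, Confluences of the Painlevé equations, Cherednik algebras and $q$-Askey scheme, *Nonlinearity* 29 (2016).

[NY] H. Nagoya and Y. Yamada, Symmetries of quantum Lax equations for the Painlevé equations, *Ann. Henri Poincaré* 15 (2014).

[Op] E. M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras, *Acta Math.* 175 (1995).

[Sa] S. Sahi, Nonsymmetric Koornwinder polynomials and duality, *Ann. of Math.* 150 (1999).

[SS] C. Sun and N. A. Sinitsyn, Landau–Zener extension of the Tavis–Cummings model: structure of the solution, *Phys. Rev. A* 94 (2016).

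[St] J. V. Stokman, Koornwinder polynomials and affine Hecke algebras, *Int. Math. Res. Not.* (2000), no. 19.

[SY] N. A. Sinitsyn, E. A. Yuzbashyan, V. Y. Chernyak, A. Patra and C. Sun, Integrable time-dependent quantum Hamiltonians, *Phys. Rev. Lett.* 120 (2018).

[Ta] K. Takasaki, Painlevé–Calogero correspondence revisited, *J. Math. Phys.* 42 (2001).

[ZZ] A. Zabrodin and A. Zotov, Quantum Painlevé–Calogero correspondence, *J. Math. Phys.* 53 (2012).
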